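\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\AL}{\mathcal{AL}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal seriation in polynomial time:\\ all noise levels and no upper Lipschitz bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a hidden ordering from a permuted Robinson matrix observed with noise of level $\sigma$. For average-Lipschitz matrices with separation $\alpha$, Issartel, Giraud and Verzelen attained the minimax rate $(\sigma/\alpha)\sqrt{\log(n)/n}$ in polynomial time when $\alpha/\sigma\gtrsim(\log(n)/n)^{1/4}$. We attain it down to the information-theoretic threshold $\alpha/\sigma\asymp\sqrt{\log(n)/n}$. For bi-Lipschitz matrices, we also remove the upper Lipschitz bound and the bound on the entries: the lower bound alone gives the same rate in polynomial time, with a numerical constant, for all $n$, $\alpha$ and $\sigma$. An example shows that the averaged lower bound alone does not suffice. Finally, we determine the minimax rate for Kendall's tau, which has no logarithmic factor.
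\end{abstract}

\section{Introduction}

In seriation, $n$ items lie in an unknown order, and items that are close in this order tend to be similar. The data form a symmetric matrix $A$ of noisy similarities. After reordering, its mean is a Robinson matrix: the entries decrease away from the diagonal. The task is to estimate the position of every item.

Giraud, Issartel and Verzelen \cite{GIV} found the optimal maximum error $\sqrt{\log(n)/n}$ for bi-Lipschitz matrices, using a super-polynomial procedure. Issartel, Giraud and Verzelen \cite{IGV} then introduced the cubic-time algorithm SABRE. Its error is at most $40(\sigma/\alpha)\sqrt{\log(n)/n}$ on the larger average-Lipschitz class, where $\alpha$ is a lower Lipschitz constant and $\sigma$ is the noise level. To our knowledge, this is the best available guarantee for these classes.

\paragraph{Limitations of existing methods.}
Two hypotheses of \cite{IGV} are not visible in the rate. The first concerns the noise. Theorem 4.1 there keeps the parameters fixed as $n$ grows, and the conditions of the general version, Theorem A.1, force $\alpha/\sigma\gtrsim(\log(n)/n)^{1/4}$. The rate, however, is informative as soon as $\alpha/\sigma\gg\sqrt{\log(n)/n}$. The second is an upper Lipschitz bound. Adding a strong community or a sharp band to the signal only increases the gaps that reveal the order, yet it can void the guarantee. Both hypotheses come from the estimation of distances between rows, on which SABRE is built.

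\subsection{Contributions}
\begin{itemize}
\item \textbf{All noise levels.} On the average-Lipschitz class, an $O(n^3)$ algorithm has error at most $18(\sigma/\alpha)\sqrt{\log(n)/n}$ whenever $\alpha/\sigma\gtrsim\sqrt{\log(n)/n}$ (Theorem \ref{thm:AL}). Below this level, no estimator is consistent.
\item \textbf{No upper bound on the signal.} A second polynomial-time algorithm has the same error on a class that is closed under adding arbitrary Robinson matrices (Theorem \ref{thm:C}). In particular, the lower half of the bi-Lipschitz condition gives the minimax rate for all $(n,\alpha,\sigma)$ (Corollary \ref{cor:L}). The averaged lower bound of \cite{IGV} does not, by itself, identify the order (Proposition \ref{prop:cex}).
\item \textbf{Kendall's tau.} The minimax rate is $\sigma\sqrt n/\alpha$ (Theorem \ref{thm:K}). This closes the logarithmic gap left open in \cite[Section 4.3]{IGV}.
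\end{itemize}

\subsection{Related literature}

\paragraph{Noisy seriation.}
The noiseless problem is solved by a spectral method \cite{ABH}. For graphons with a sharp boundary, Janssen and Smith \cite{JS} and Janssen, Lin and Smith \cite{JLS} obtain rates faster than $n^{-1/2}$ by refining a coarse order. Cheshire and Issartel \cite{CI} work under a lower Lipschitz condition alone, but they query entries adaptively and repeatedly, and aim at exact recovery. Low-degree lower bounds \cite{BCV,EGV} indicate computational gaps for narrow banded matrices. Our hypotheses exclude those instances, since they require signal at a range proportional to $n$.

\paragraph{Methods.}
Our last stage is a variant of the refinement in \cite{IGV}. Spectral projection with sample splitting goes back to McSherry \cite{McS}. Our first semidefinite program is the layout relaxation of Anjos, Kennings and Vannelli \cite{AKV}. The optimality of Robinson orders for such layout objectives is known \cite{LS}, and bounding the average error of a relaxation through a norm of the noise is in the spirit of \cite{GV}. Our second program uses inlier indicators with a spectral constraint, a device from robust estimation \cite{HL,KSS}. Liu and Moitra \cite{LM} use a semidefinite program to boost a rough clustering, and tolerance to helpful perturbations is the theme of semirandom models \cite{FK}. The main new step here is the passage from an average error to a maximum error when the signal is unbounded.

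\subsection{Organization and notation}
Section \ref{sec:setting} gives the model, Section \ref{sec:algo} the algorithms and Section \ref{sec:results} the results. Section \ref{sec:disc} is a discussion. Section \ref{sec:outline} reduces the upper bounds to three propositions. The remaining proofs are in the appendices.

The letters $c,C$ denote positive numerical constants, and subscripts indicate dependence on parameters. We write $F_p$ for the $p$-th row of $F$, $\|\cdot\|$ for the Euclidean or operator norm, and $u_+=\max(u,0)$.

\section{Statistical setting and structural assumptions}\label{sec:setting}

\subsection{Model and losses}
A symmetric matrix $F\in\mathbb R^{n\times n}$ is \emph{Robinson} if $F_{pk}\ge F_{pl}$ whenever $k$ lies between $p$ and $l$. We allow equalities and do not bound the entries. We observe
\[
A_{ij}=F_{\pi_i\pi_j}+\sigma E_{ij},
\]
where $F$ is Robinson, $\pi$ is a permutation of $[n]$, and $E$ is symmetric. The $E_{ij}$, $i\le j$, are independent and centered, with $\E e^{uE_{ij}}\le e^{u^2/2}$ for all $u$. As in \cite{IGV}, the bound $\sigma$ is known. With $\pi^{\rm rev}=n+1-\pi$, the losses are
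\[
L_{\max}=\frac1n\min_{\pi'\in\{\pi,\pi^{\rm rev}\}}\|\hat\pi-\pi'\|_\infty,\qquad
L_{1}=\frac1n\min_{\pi'\in\{\pi,\pi^{\rm rev}\}}\|\hat\pi-\pi'\|_1,
\]
and Kendall's loss $L_K$, in which the number of inversions replaces $\|\hat\pi-\pi'\|_1$. Our estimators are permutations, so $L_K\le L_1\le2L_K$ by \cite{DG}.

\subsection{Structural assumptions}
For $p<q$, let
\begin{equation}\label{eq:sep}
\sep(p,q)=\sum_{k<p-n/32}(F_{pk}-F_{qk})+\sum_{k>q+n/32}(F_{qk}-F_{pk}).
\end{equation}

\begin{definition}
Let $F$ be a Robinson matrix.
\begin{enumerate}
\item[(i)] \emph{Separation.} $F\in\cS(\alpha,r)$ if $\sep(p,q)\ge\alpha(q-p)$ whenever $0<q-p\le rn$.
\item[(ii)] \emph{Average-Lipschitz.} For $\kappa\ge1$, $F\in\AL_\kappa(\alpha)$ if $F\in\cS(\alpha,1/\kappa)$ and, for all $p,q$,
\[
\kappa^{-1}\alpha|p-q|\le\sqrt n\,\|F_p-F_q\|\le\kappa\alpha|p-q|.
\]
\item[(iii)] \emph{Contrast.} $F\in\cC(\gamma,r,s)$ if $F_{pk}-F_{pl}\ge\gamma$ whenever $k$ lies strictly between $p$ and $l$, $|k-p|\le rn$ and $|l-k|\ge sn$.
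\item[(iv)] \emph{Lower-Lipschitz.} $F\in\cL(\alpha)$ if $F_{pk}-F_{pl}\ge\alpha|k-l|/n$ whenever $k$ lies strictly between $p$ and $l$.
\end{enumerate}
\end{definition}

The class $\AL(\alpha,\beta,r,r')$ of \cite{IGV} consists of Robinson matrices with entries in $[0,1]$ that satisfy the following. For $0<q-p\le rn$, one of the two sums in \eqref{eq:sep} is at least $\alpha(q-p)$, and $\|F_p-F_q\|\le\beta(q-p)/\sqrt n$. For $q-p>rn$, $\|F_p-F_q\|>r'\sqrt n$. The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:incl}
\AL(\alpha,\beta,r,r')\subset\AL_\kappa(\alpha)\quad\text{for }\kappa=\max(1,\beta/\alpha,1/r,\alpha/r')\le n.
\end{equation}
The class $\cL(\alpha)$ contains the bi-Lipschitz class with lower constant $\alpha$, for every upper constant. Counting the terms in \eqref{eq:sep} gives, for $n\ge11$ and all $r,s$,
\begin{equation}\label{eq:inclL}
\cL(\alpha)\subset\cS(\alpha/2,1/4)\cap\cC(\alpha s,r,s).
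\end{equation}

\subsection{Illustrative examples}
The linear matrix $F^\alpha_{pq}=1-\alpha|p-q|/n$ belongs to $\cL(\alpha)$ and, for large $n$, to $\AL_4(\alpha/2)$. The classes $\cS$, $\cC$ and $\cL$ are closed under adding any Robinson matrix. One may therefore add to $F^\alpha$ communities, bands or degree heterogeneity of any size. The contrast condition involves one range $r$ and one resolution $s$, so it also allows short plateaus and similarities that vanish at long range.

\section{The algorithms}\label{sec:algo}

Assign each item independently and uniformly to one of eight parts $S_1,T_1,\dots,S_4,T_4$, and put $Z_t=[n]\setminus(S_t\cup T_t)$. For each $t\in[4]$, a \emph{coarse routine} computes labels $\hat x^t:Z_t\to[0,1]$ without reading the entries in $Z_t\times Z_t$. A \emph{refinement} then uses these entries to compare items. We give two coarse routines, and omit the index $t$ in describing them. Ties are broken arbitrarily, and the diagonal of $A$ is ignored.

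\subsection{Spectral coarse routine}
Let $P$ be the projector on the top $\lceil\log n\rceil$ right singular vectors of the block $A_{S,T}$. For $k,l\in Z$, set
\[
\hat d(k,l)=\frac{\|P(A_{k,T}-A_{l,T})\|}{\sqrt{|T|}},\qquad
\vartheta=2C_1\sigma\sqrt{\frac{\log n}{n}}+\frac{\max\hat d}{(\log n)^{1/4}},
\]
where $C_1$ is the numerical constant of Lemma \ref{lem:dist}. Join $k$ and $l$ when $\hat d(k,l)\le\vartheta$. Let $o$ be a vertex at maximal graph distance from an arbitrary vertex. Sort $Z$ by graph distance from $o$, and let $\hat x_k$ be the rank of $k$ divided by $|Z|$.

\subsection{Semidefinite coarse routine}
The inputs are $A$, $\sigma$ and $r$. With $C_0$ a large numerical constant, set
\[
\tau=C_0\sigma\sqrt{n\log n},\qquad K=\Big\lceil\frac{1000}r\Big\rceil,\qquad
\delta=\frac1{20(K+1)},\qquad\varepsilon=\frac{\delta^2}{1200},\qquad z_m=20\delta m.
\]

\paragraph{Step 1: order most of $S$.}
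The variables are unit vectors $y_{ab}=-y_{ba}$ for distinct $a,b\in S$. The quantity $t_b(a,c)=\|y_{ba}-y_{bc}\|^2/4$ relaxes the indicator that $b$ lies between $a$ and $c$. Solve
\begin{equation}\label{eq:sdp1}
\min\sum_{a,b,c}A_{ac}\,t_b(a,c)\quad\text{subject to}\quad t_a(b,c)+t_b(a,c)+t_c(a,b)=1,
\end{equation}
where the sum and the constraints run over ordered triples of distinct items. Among the vectors of the solution, let $e$ maximize $\sum_{a\neq b}\ip{y_{ab}}e^2$. For each \emph{pivot} $b\in S$, set
\[
R_b=\{j:\ip{y_{bj}}e\ge\tfrac12\},\qquad L_b=\{j:\ip{y_{bj}}e\le-\tfrac12\},\qquad \tilde x_b=|L_b|/|S|.
\]

\paragraph{Step 2: select candidates in $T$.}
Let $\varphi_b(p)=\sum_{j\in R_b}A_{pj}$. The pivot $b$ \emph{pushes $k\in T$ left} if at least $2\delta|S|$ items $a\in L_b$ satisfy $\varphi_b(a)>\varphi_b(k)$. \emph{Pushing right} is defined by exchanging $L_b$ and $R_b$. The item $k$ \emph{qualifies} for $m\in[K]$ if
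\begin{itemize}
\item all but at most $\varepsilon n/20$ of the pivots with $z_m+6\delta\le\tilde x_b\le1-2\varepsilon$ push it left, and
\item all but at most $\varepsilon n/20$ of the pivots with $2\varepsilon\le\tilde x_b\le z_m-6\delta$ push it right.
\end{itemize}
The \emph{class} $W_m$ consists of the items whose first qualifying index is $m$. Put $W=\bigcup_mW_m$.

\paragraph{Step 3: clean the classes.}
The variables are a symmetric tensor $(G_{ijk})_{i,j,k\in W}$ and, for each $k\in W$, a symmetric matrix $(N^k_{ij})_{i,j\in W}$. We require $G_{iik}=G_{ikk}$, call this number $G_{ik}$, and put $G_i=G_{iii}$. Let $D^k=\operatorname{diag}(G_{ik})_{i\in W}$. Maximize $\sum_iG_i$ subject to:
\begin{enumerate}
\item[(a)] each slice $(G_{ijk})_{i,j}$ is positive semidefinite, and $G_{ijk}\ge\max(0,G_{ij}+G_k-1)$;
\item[(b)] $-\tau D^k\preceq N^k\preceq\tau D^k$, and $|\sum_{j\in W_m}N^k_{ij}|\le\tau G_{ik}$ for all $i,k,m$;
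\item[(c)] $G_{ijk}(A_{ij}-A_{ik})\ge N^k_{ij}-N^j_{ik}$ whenever the class of $j$ lies strictly between those of $i$ and $k$.
\end{enumerate}
Here $G_{ijk}$ relaxes the indicator that $i,j,k$ are all kept, and $N^k$ stands for the noise on the kept items. Let $\widehat W_m=\{i\in W_m:G_i\ge1/2\}$.

\paragraph{Step 4: label $Z$.}
For $k\in Z$, set $\hat x_k=z_m$, where $m\in\{2,\dots,K-1\}$ maximizes the mean of $A_{kj}$ over $j\in\widehat W_m$.

\medskip
Both programs have polynomial size and bounded feasible sets, and we analyze exact optimizers. The proofs combine polynomially many constraints, with coefficients at most $n^C(\max|A_{ij}|+\tau)$, before rounding. They therefore tolerate the exponentially small errors of a polynomial-time solver.

\subsection{Refinement}
Let $h=1/256$. For $t\ge2$, replace $\hat x^t$ by $1-\hat x^t$ if this decreases $\max_{Z_1\cap Z_t}|\hat x^t-\hat x^1|$. For a pair $i\ne j$, the set $\cT=\{t:i,j\in Z_t\}$ has at least two elements. If $|\hat x^t_i-\hat x^t_j|>2h$ for some $t\in\cT$, order $i$ and $j$ by these labels. Otherwise, let
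\[
\Theta_t=\sum_{k\in Z_t:\ \hat x^t_k<\min(\hat x^t_i,\hat x^t_j)-2h}(A_{ik}-A_{jk})\ +\sum_{k\in Z_t:\ \hat x^t_k>\max(\hat x^t_i,\hat x^t_j)+2h}(A_{jk}-A_{ik}),
\]
and put $i$ before $j$ if $\sum_{t\in\cT}\Theta_t>0$. The score of $i$ is one plus the number of items put before it. Sorting the scores gives $\hat\pi$.

We speak of the \emph{spectral} or \emph{semidefinite estimator}, according to the coarse routine. The spectral estimator takes only $A$ and $\sigma$ as input and runs in time $O(n^3)$.

\section{Minimax optimal rates}\label{sec:results}

\subsection{Upper bounds}

\begin{thm}\label{thm:AL}
For every $\kappa\ge1$ there is a constant $C_\kappa$ with the following property. If $n\ge C_\kappa$, $F\in\AL_\kappa(\alpha)$ and $\alpha\ge C_\kappa\sigma\sqrt{\log(n)/n}$, then with probability at least $1-n^{-2}$ the spectral estimator satisfies
\begin{equation}\label{eq:rate}
L_{\max}(\hat\pi,\pi)\le18\,\frac\sigma\alpha\sqrt{\frac{\log n}n}.
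\end{equation}
\end{thm}

By \eqref{eq:incl}, this contains Theorem 4.1 of \cite{IGV}. Since $L_{\max}\le1$, the bound also holds for all $\alpha$ and $\sigma$ once $18$ is replaced by $\max(18,C_\kappa)$. The next theorem places no upper bound of any kind on $F$.

\begin{thm}\label{thm:C}
For every $r\in(0,1]$ there are constants $s_r,C_r>0$ with the following property. If $n\ge C_r$, $F\in\cS(\alpha,r)\cap\cC(\gamma,r,s_r)$ and $\min(\alpha,\gamma)\ge C_r\sigma\sqrt{\log(n)/n}$, then with probability at least $1-n^{-2}$ the semidefinite estimator satisfies \eqref{eq:rate}.
\end{thm}

\begin{cor}\label{cor:L}
There are a numerical constant $C$ and a polynomial-time estimator, with inputs $A$ and $\sigma$, such that for all $n\ge2$, all $\alpha,\sigma>0$ and all $F\in\cL(\alpha)$,
\[
\P\Big\{L_{\max}(\hat\pi,\pi)\le C\,\frac\sigma\alpha\sqrt{\frac{\log n}n}\Big\}\ge1-\frac1{n^2}.
\]
\end{cor}

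\subsection{Optimality}
The next bound is \cite[Theorem 4.3]{IGV}, stated uniformly in $\alpha$ and $\sigma$. We recall its short proof in Appendix \ref{app:lower}.

\begin{prop}\label{prop:lower}
Let $F=F^\alpha$, let the noise be standard Gaussian, and assume $n\ge C$ and $\sigma\sqrt{n\log n}\ge4\alpha$. Then for every estimator there is a $\pi$ such that $L_{\max}\ge c\min\{1,(\sigma/\alpha)\sqrt{\log(n)/n}\}$ with probability at least $1/2$.
\end{prop}

Thus both the rate and the threshold on $\alpha/\sigma$ are optimal up to constants. In the remaining case $\sigma\sqrt{n\log n}<4\alpha$, our upper bounds are $O(1/n)$, and they give exact recovery when $\sigma\sqrt{n\log n}\le c\alpha$.

One might hope that separation alone suffices. It does not, even without noise.

\begin{prop}\label{prop:cex}
For large even $n$, there is a Robinson matrix that satisfies all conditions defining $\AL(1/8,\beta,1/16,1/120)$ except the one involving $\beta$, and for which the following holds. For every estimator and every $\sigma\ge0$, there is a $\pi$ such that $L_{\max}\ge1/5$ with probability at least $1/2$.
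\end{prop}

\subsection{Kendall's tau}

\begin{thm}\label{thm:K}
Under the hypotheses of Theorem \ref{thm:AL} or Theorem \ref{thm:C}, the corresponding estimator satisfies
\[
\E L_K\le C\,\frac{\sigma\sqrt n}\alpha+\frac1n.
\]
Conversely, let $F=F^\alpha$ with standard Gaussian noise, $n\ge C$ and $\sigma\sqrt n\ge2\alpha$. Then every permutation-valued estimator satisfies $\sup_\pi\E L_K\ge c\min(n,\sigma\sqrt n/\alpha)$.
\end{thm}

The upper bound in \cite{IGV} is of order $(\sigma/\alpha)\sqrt{n\log n}$. The lower bound was anticipated there in a remark.

\section{Discussion}\label{sec:disc}

The results separate two tasks. Separation determines the rate once a coarse order is available. A coarse order needs a further hypothesis, by Proposition \ref{prop:cex}, and either regularity of the rows or contrast will do. The parameters of this further hypothesis affect only the threshold.

\paragraph{Limitations and future directions.}
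We have not optimized $C_\kappa$ and $C_r$, which are large, and we do not know the best dependence of $C_\kappa$ on $\kappa$ in polynomial time. The semidefinite routine is polynomial but far from practical. We do not treat the approximate permutations of \cite{IGV}. It would also be interesting to find one condition, and one coarse routine, covering both theorems.

\section{Proof outline}\label{sec:outline}

In the proofs of the upper bounds we name the items by their positions, so that $\pi$ is the identity. Put $x_k=(k-\frac12)/n$. Let $\Xi$ be $\sigma E$ with its diagonal set to zero. By \cite[Corollary 4.4.8]{V}, $\|\Xi\|\le C\sigma\sqrt n$ with probability at least $1-4e^{-n}$. By Hoeffding's inequality, with probability at least $1-16n^{-6}$, every part $U$ of the partition and every interval $I\subset[n]$ satisfy
\begin{equation}\label{eq:bal}
\big||U\cap I|-|I|/8\big|\le2\sqrt{n\log n}.
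\end{equation}
We call a labelling $\hat x$ \emph{accurate} if $\max_{k\in Z}|\hat x_k-x_k|\le h$, possibly after replacing $\hat x$ by $1-\hat x$.

\begin{prop}\label{prop:spec}
Under the hypotheses of Theorem \ref{thm:AL}, the spectral routine is accurate with probability at least $1-n^{-3}$.
\end{prop}

\begin{prop}\label{prop:sdp}
Under the hypotheses of Theorem \ref{thm:C}, the semidefinite routine is accurate with probability at least $1-n^{-3}$.
\end{prop}

Proposition \ref{prop:sdp} is the main difficulty. Since $F$ is unbounded, one misplaced column can outweigh the whole signal in a row sum, so a small fraction of errors is not good enough. Step 1 orders most of $S$. In Step 2, misplaced columns can raise the score of an item but cannot lower it much. This one-sidedness excludes all gross errors, except for items at the two ends of the order. In Step 3, the total weight kept on these remaining items is shown to be at most a fraction of itself, and hence zero.

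Let $\Omega$ be the event that \eqref{eq:bal} holds and all four labellings are accurate. On $\Omega$, ``correct order'' refers to the orientation of $\hat x^1$.

\begin{prop}\label{prop:ref}
Let $F\in\cS(\alpha,r)$, $n\ge C$ and $i<j$. For every integer $1\le u\le\min(j-i,rn)$,
\[
\P\{\Omega\text{ holds and the refinement misorders }i,j\}\le8\exp\Big(-\frac{\alpha^2u^2}{16\sigma^2n}\Big).
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:AL} and \ref{thm:C}]
Take $r=1/\kappa$ for Theorem \ref{thm:AL}. Let $d=\lceil9\sigma\sqrt{n\log n}/\alpha\rceil$. The hypotheses ensure $d\le rn$. Apply Proposition \ref{prop:ref} with $u=d$ and take a union bound. With probability at least $1-4n^{-3}-16n^{-6}-4n^{-3}\ge1-n^{-2}$, the event $\Omega$ holds and every pair at distance at least $d$ is correctly ordered. Each score is then within $d-1$ of the true position.

Among all permutations, $\hat\pi$ is the closest to the score vector, both in $\ell_\infty$ and in $\ell_1$. So sorting at most doubles the error in either norm, and $nL_{\max}\le2(d-1)$.
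\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:K}]
On the same event, only pairs at distance $u<d$ can be misordered. By Proposition \ref{prop:ref}, their expected number on this event is at most
\[
8n\sum_{u\ge1}e^{-\alpha^2u^2/(16\sigma^2n)}\le Cn^{3/2}\sigma/\alpha.
\]
Each of them adds at most $2$ to the $\ell_1$ error of the scores. Now use $L_K\le L_1$ on this event, and $L_K\le n$ outside it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L}]
The claim is trivial unless $\alpha\ge C\sigma\sqrt{\log(n)/n}$. For $n$ above a numerical constant $n_0$, it follows from \eqref{eq:inclL} and Theorem \ref{thm:C} with $r=1/4$.

For $n\le n_0$, search exhaustively for an order in which $A$ is Robinson off the diagonal. If $C$ is large in terms of $n_0$, then $\max|\Xi_{ij}|<\alpha/(2n)$ with probability at least $1-n^{-2}$. In every triple, the outer pair then has strictly the smallest entry of $A$. So the search returns $\pi$ or $\pi^{\rm rev}$.
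\end{proof}

\appendix

\section{Refinement: proof of Proposition \ref{prop:ref}}

Work on $\Omega$, and suppose by symmetry that $\hat x^1$ has the orientation of $x$. By \eqref{eq:bal}, each $Z_1\cap Z_t$ contains an item with $x_k\le1/4$. Hence the right orientation of $\hat x^t$ differs from $\hat x^1$ by at most $2h$, and the wrong one by at least $1/2-2h$. After alignment, $|\hat x^t_k-x_k|\le h$ for all $t$ and $k\in Z_t$.

If the pair is ordered by its labels, the order is correct. Otherwise $x_j-x_i\le4h$. Every index in the first sum of $\Theta_t$ is smaller than $i$, and every index in the second is larger than $j$. So every term of $\Theta_t$ has a nonnegative $F$-part.

Consider a column $k$ that appears in $\sep(i,i+u)$. Since $1/32=8h$, either $x_k<x_i-8h$ or $x_k>x_i+8h\ge x_j+4h$. Thus $k$ appears in $\Theta_t$ whenever $k\in Z_t$. By the Robinson property, the $F$-part of its term is at least its term in $\sep(i,i+u)$. Each column is missing from exactly one $Z_t$. Therefore the $F$-part of $\sum_{t\in\cT}\Theta_t$ is at least
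\[
(|\cT|-1)\sep(i,i+u)\ge|\cT|\,\alpha u/2.
\]
An error thus requires the noise part of some $\Theta_t$ to be at least $\alpha u/2$ in absolute value. Alignment changes only the sign of $\Theta_t$. Given the partition, the unaligned labels $\hat x^t$ are independent of the entries in $Z_t\times Z_t$. Given the partition and these labels, the noise part is therefore sub-Gaussian with variance proxy $2\sigma^2n$. A union bound over $t$ concludes. \qed

\section{Spectral routine: proof of Proposition \ref{prop:spec}}

Put $\beta=\kappa\alpha$ and $D(k,l)=\|F_k-F_l\|/\sqrt n$, so that
\[
(\alpha/\kappa)|x_k-x_l|\le D(k,l)\le\beta|x_k-x_l|.
\]

\begin{lem}\label{lem:dist}
There is a numerical constant $C_1$ such that, for $n\ge C$, with probability at least $1-n^{-3}$, \eqref{eq:bal} holds and
\[
\max_{k,l\in Z}|\hat d(k,l)-D(k,l)|\le\omega:=C_1\Big(\sigma\sqrt{\frac{\log n}n}+\frac\beta{\sqrt{\log n}}\Big).
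\]
\end{lem}

\begin{proof}
We bound three errors. Let $q=\lceil\log n\rceil$.

\emph{Sampling of columns.} Fix $k,l,j$. Among $\lceil n^{2/3}\rceil$ consecutive columns that include $j$, some $j'$ satisfies $|F_{kj'}-F_{lj'}|\le\beta n^{1/6}$, because $\|F_k-F_l\|\le\beta\sqrt n$. Also $\|F_j-F_{j'}\|\le\beta n^{1/6}$. By symmetry of $F$, we get $|F_{kj}-F_{lj}|\le3\beta n^{1/6}$. Hence $\sum_j(F_{kj}-F_{lj})^4\le9\beta^4n^{4/3}$. Hoeffding's inequality and \eqref{eq:bal} now give, for all $k,l$ and with probability at least $1-Cn^{-4}$,
\[
\big|\|F_{k,T}-F_{l,T}\|^2/|T|-D(k,l)^2\big|\le C\beta^2n^{-1/3}\sqrt{\log n}.
\]
The square root of the right side is at most $C\beta/\sqrt{\log n}$.

\emph{Bias of the projection.} Cut $[n]$ into $q$ intervals of nearly equal length, and replace each row of $F$ by the first row of its interval. This gives a matrix of rank at most $q$ within Frobenius distance $\beta n/q$ of $F$. By Weyl's inequality,
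\[
\|F_{S,T}(I-P)\|\le\beta n/q+2\|\Xi\|.
\]
For $k\in Z$, at least $n/(10q)$ items of $S$ lie within distance $n/q$ of $k$. The average of their rows is within $\beta\sqrt n/q$ of $F_k$. Therefore
\[
\|(I-P)F_{k,T}\|\le\frac{\beta\sqrt n}q+\frac{\beta n/q+2\|\Xi\|}{\sqrt{n/(10q)}}\le C\Big(\beta\sqrt{n/q}+\sigma\sqrt q\Big).
\]

\emph{Noise.} Given the partition, $P$ is independent of $\Xi_{Z,T}$. A $1/2$-net of the unit sphere in its range gives $\max_{k\in Z}\|P\Xi_{k,T}\|\le C\sigma\sqrt{q+\log n}$ with probability at least $1-n^{-4}$.

Divide the last two bounds by $\sqrt{|T|}$ and add the three errors.
\end{proof}

Work on this event, with $C_\kappa$ large. Then $\max\hat d\in[\alpha/(4\kappa),2\kappa\alpha]$ and $\vartheta\ge2\omega$. Moreover, $\vartheta/\alpha$ is as small as we wish in terms of $\kappa$. Put $a=2\kappa\vartheta/\alpha$ and $b=a/(4\kappa^2)$. Every edge joins items with $|x_k-x_l|\le a$, and all pairs with $|x_k-x_l|\le b$ are joined. Since $b\ge(\log n)^{-1/4}/(8\kappa^2)$, \eqref{eq:bal} shows that the positions of $Z$ meet every subinterval of $[0,1]$ of length $b/2$. Hence the graph distance satisfies
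\begin{equation}\label{eq:graph}
|x_k-x_l|/a\le\dist(k,l)\le8\kappa^2|x_k-x_l|/a+1.
\end{equation}
Let $M=8\kappa^2+2$. If $k$ lies between $v$ and $l$, a shortest path from $v$ to $l$ passes within $a$ of $x_k$. So \eqref{eq:graph} gives
\begin{equation}\label{eq:sweep}
\dist(v,l)\ge\dist(v,k)+|x_l-x_k|/a-M.
\end{equation}
Apply this with $v$ the arbitrary starting vertex, $k=o$, and $l$ the extreme item of $Z$ beyond $o$. It shows that $x_o$ is within $(M+1)a$ of an end of $[0,1]$, say the left end.

Now let $x_l-x_k>(M+1)^2a$. If $k\ge o$, then $\dist(o,l)>\dist(o,k)$ by \eqref{eq:sweep}. If $k<o$, then $\dist(o,k)\le M(M+1)<\dist(o,l)$ by \eqref{eq:graph}. All such pairs are thus correctly sorted, and
\[
|\hat x_k-x_k|\le(M+1)^2a+C\sqrt{\log(n)/n}\le h.\tag*{\qed}
\]

\section{Semidefinite routine: proof of Proposition \ref{prop:sdp}}

The constants $\delta$ and $\varepsilon$ depend only on $r$, and $\delta\le r/20000$. Put $\eta=\varepsilon\delta/1600$ and $\theta=\gamma\varepsilon n/64$. We choose $s=s_r$ small in terms of $\eta$, and then $C_r$ large in terms of $s$. In particular, $\tau/(\gamma n)\le C_0/C_r$ is as small as we wish in terms of $s$, and $\tau\le s\theta$. The error in \eqref{eq:bal} is at most $sn/100$.

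We assume \eqref{eq:bal} and $\|\Xi\|\le\tau$. A few more events are introduced below. The total probability of failure is at most $n^{-3}$.

\subsection{Step 1 orders most pairs}

\begin{lem}\label{lem:step1}
The solution of \eqref{eq:sdp1} satisfies
\begin{equation}\label{eq:excess}
\sum_{a,b,c}t_b(a,c)\,(F_{ac}-F_{ab})_+\le2\tau n^2.
\end{equation}
Moreover, possibly after reversing the latent order, $\sum_{a<b}\|y_{ab}-e\|^2\le Csn^2$.
\end{lem}

\begin{proof}
The true order gives a feasible point $t^*$, with $y_{ab}=\operatorname{sign}(b-a)\in\mathbb R$. For any feasible point and any $b$, the identity $t_b(a,c)=(1-\ip{y_{ba}}{y_{bc}})/2$ gives $|\sum_{a,c}\Xi_{ac}t_b(a,c)|\le\tau n$. By optimality,
\[
\sum_{a,b,c} F_{ac}\big(t_b(a,c)-t^*_b(a,c)\big)\le2\tau n^2.
\]
Let $f_{abc}=\min(F_{ab},F_{ac},F_{bc})$. Since $F$ is Robinson, the outer pair attains this minimum. The constraint in \eqref{eq:sdp1} then gives $\sum F_{ac}t^*_b(a,c)=\sum f_{abc}t_b(a,c)$. As $F_{ac}-f_{abc}\ge(F_{ac}-F_{ab})_+$, this proves \eqref{eq:excess}.

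Call $(a,b,c)$ \emph{admissible} if $a$ and $c$ lie on the same side of $b$, both at distance at least $sn$ from $b$, and $|a-c|\le rn$. If $c$ is the closer of the two to $b$, then $F_{ac}-F_{ab}\ge\gamma$. Hence
\begin{equation}\label{eq:adm}
\sum_{\text{admissible}}\|y_{ba}-y_{bc}\|^2\le16\tau n^2/\gamma.
\end{equation}
Cut $[n]$ into consecutive intervals $I_1,I_2,\dots$ with lengths between $sn$ and $2sn$. Each contains at least $sn/10$ items of $S$. A \emph{cell} is a set $(S\cap I_m)\times(S\cap I_{m'})$ with $m'\ge m+2$. Two cells are \emph{adjacent} if they share one index and the other differs by one.

Draw $(a,b)$ and $(a',b')$ independently and uniformly from equal or adjacent cells. Each of the moves $(a,b)\to(a,b')\to(a',b')$ is trivial or corresponds to an admissible triple. So \eqref{eq:adm} gives $\E\|y_{ab}-y_{a'b'}\|^2\le C_s\tau/(\gamma n)$. Any two cells are linked by at most $C/s$ adjacencies. The same bound, with a larger $C_s$, therefore holds for any two cells, and it is at most $s$. At most $4sn^2$ pairs $a<b$ lie in no cell. Thus some $e_0=y_{a'b'}$ satisfies $\sum_{a<b}\|y_{ab}-e_0\|^2\le17sn^2$.

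By the choice of $e$,
\[
\sum_{a<b}\big(1-\ip{y_{ab}}e^2\big)\le\sum_{a<b}\big(1-\ip{y_{ab}}{e_0}^2\big)\le17sn^2.
\]
So some $y_{ab}$ is within $C\sqrt s$ both of $e_0$ and of one of $\pm e$. The last claim follows.
\end{proof}

From now on we fix the orientation given by this lemma.

\subsection{Step 2 makes gross errors only at the ends}

Given the partition, the sets $L_b,R_b$ depend only on $A_{S,S}$. With probability at least $1-Cn^{-4}$, we therefore have $|\sum_{j\in R_b}\Xi_{kj}|\le\tau$ for all $k\in T$ and $b\in S$, and likewise for $L_b$. We assume this. For $p\notin R_b$, put
\[
w_b(p)=\sum_{j\in R_b}(F_{pj}-F_{bj})_+.
\]
An item $p<b$ is \emph{$b$-regular} if $p\in L_b\cup T$, $w_b(p)\le\theta$ and $|\sum_{j\in R_b}\Xi_{pj}|\le\theta$. For $p>b$, exchange $L_b$ and $R_b$ in this definition. A pivot $b$ is \emph{good} if
\[
|L_b\,\triangle\,(S\cap[1,b))|+|R_b\,\triangle\,(S\cap(b,n])|\le\eta n
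\]
and, on each side of $b$, at most $\eta n$ items of $S\cup T$ are not $b$-regular. A good pivot satisfies $|\tilde x_b-x_b|\le10\eta$.

\begin{lem}\label{lem:good}
Outside an event of probability at most $n^{-4}$, all but at most $\eta n$ pivots are good.
\end{lem}

\begin{proof}
If $a<b$ and $\|y_{ab}-e\|<1$, then $a\in L_b$ and $b\in R_a$. By Lemma \ref{lem:step1}, the symmetric differences above have total size at most $Csn^2$, summed over $b$.

Let $X_b$ be the set of $a\in S$, $a<b$, for which $a\notin L_b$, or $w_b(a)>\theta/2$, or $|\sum_{j\in R_b}\Xi_{aj}|>\theta$. If $a\in L_b$ and $j\in R_b$, then $t_b(j,a)\ge1/4$. So \eqref{eq:excess} gives $\sum_b\sum_{a\in L_b}w_b(a)\le8\tau n^2$. Also $\|\Xi\mathbf 1_{R_b}\|^2\le\tau^2n$. By Markov's inequality,
\[
\sum_b|X_b|\le Csn^2+16\tau n^2/\theta+\tau^2n^2/\theta^2\le C'sn^2.
\]
The items of $S$ to the left of $b$ and outside $X_b$ are $b$-regular.

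We now transfer this to $T$. Choose an integer $\ell$, depending only on $\eta$, with $(7/8)^\ell\le\eta/10$. Call $k$ \emph{isolated} if $[k-\ell,k)$ or $(k,k+\ell]$ contains no item of $S$. By the bounded differences inequality, at most $\eta n/4$ items are isolated, with probability at least $1-n^{-4}$.

Let $k\in T$, $k<b$, be non-isolated and at distance more than $\ell$ from $X_b\cup\{b\}$. Its two neighbors $k^-<k<k^+$ in $S$ lie in $L_b$ and outside $X_b$. Every $j\in R_b$ lies outside $[k^-,k^+]$, so $F_{kj}\le\max(F_{k^-j},F_{k^+j})$. Hence $w_b(k)\le w_b(k^-)+w_b(k^+)\le\theta$, and $k$ is $b$-regular.

Thus at most $\eta n/4+(2\ell+1)(|X_b|+1)$ items to the left of $b$ are not $b$-regular. The right side is symmetric. Markov's inequality over $b$ concludes, provided $s\le c\eta^2/\ell$.
\end{proof}

\begin{lem}\label{lem:push}
Let $b$ be good with $x_b\le1-\varepsilon$, and let $k\in T$.
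\begin{enumerate}
\item[(i)] If $x_b-\delta\le x_k<x_b$, then $b$ does not push $k$ left, whether or not $k$ is $b$-regular.
\item[(ii)] If $x_k\le x_b-4\delta$ and $k$ is $b$-regular, then $b$ pushes $k$ left.
\end{enumerate}
The mirror statements also hold.
\end{lem}

\begin{proof}
Let $p$ be $b$-regular. Let $q$ belong to $T$ or be $b$-regular, with $p+sn\le q<b$ and $b-q\le rn/2$. We claim that $\varphi_b(q)>\varphi_b(p)$.

For every $j\in R_b$, the Robinson property gives $F_{qj}\ge\min(F_{pj},F_{bj})$, so that
\[
F_{qj}-F_{pj}\ge-(F_{pj}-F_{bj})_+.
\]
At least $\varepsilon n/16$ items $j\in R_b$ lie in $(b,b+\varepsilon n]$. For these, the contrast condition gives $F_{qj}-F_{pj}\ge\gamma$. Hence
\[
\varphi_b(q)-\varphi_b(p)\ge\gamma\varepsilon n/16-w_b(p)-2\theta\ge\theta>0.
\]

For (i), take $q=k$. An item $a\in L_b$ with $\varphi_b(a)>\varphi_b(k)$ must lie to the right of $b$, or fail to be $b$-regular, or lie in $(k-sn,b)$. There are at most $2\eta n+\delta n/8+sn<2\delta|S|$ such items.

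For (ii), take $p=k$. Every $b$-regular $q\in S$ with $x_b-3\delta\le x_q<x_b$ has a larger score than $k$. There are at least $3\delta n/8-\eta n-sn\ge2\delta|S|$ such items.
\end{proof}

Let $J_m=\{k:|x_k-z_m|<7\delta\}$. Call $k$ \emph{left-extreme} if $x_k<4\varepsilon$, and \emph{right-extreme} if $x_k>1-4\varepsilon$.

\begin{lem}\label{lem:gap}
For every $m\in[K]$, each item of $W_m$ belongs to $J_m$ or is extreme. Moreover, $|W_m\cap J_m|\ge\delta n/8$.
\end{lem}

\begin{proof}
Let $k\in T$ satisfy $z_m+7\delta\le x_k\le1-4\varepsilon$. More than $\varepsilon n/20$ good pivots lie in $(k,k+\varepsilon n]$. They satisfy $z_m+6\delta\le\tilde x_b\le1-2\varepsilon$, and by Lemma \ref{lem:push}(i) none of them pushes $k$ left. So $k$ does not qualify for $m$. The case $4\varepsilon\le x_k\le z_m-7\delta$ is symmetric. This proves the first claim.

Now let $k\in T$ satisfy $|x_k-z_m|\le\delta$. By Lemma \ref{lem:push}(ii), a pivot $b$ consulted for $m$ pushes $k$ in the required direction, unless $b$ is not good or $k$ is not $b$-regular. At most $\eta n\le\varepsilon n/40$ pivots are not good. By Markov's inequality, at most $80\eta n/\varepsilon=\delta n/20$ items fail to be regular for more than $\varepsilon n/40$ good pivots.

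Every other such $k$ qualifies for $m$. By the first part of the proof, it qualifies for no other index. There are at least $\delta n/4-sn-\delta n/20\ge\delta n/8$ of these items.
\end{proof}

\subsection{Step 3 is exact}

Let $B$ consist of the right-extreme items of $W_1,\dots,W_{K-1}$ and the left-extreme items of $W_2,\dots,W_K$. Put $\Gamma=W\setminus B$ and $\Gamma_m=W_m\setminus B$. Then $|B|\le9\varepsilon n$. By Lemma \ref{lem:gap}, $\Gamma_m=W_m\cap J_m$ for $1<m<K$, and $\Gamma_m$ lies entirely to the left of $\Gamma_{m'}$ for all $m<m'$.

Given the partition, these sets are functions of $A_{S\cup T,S}$. They are thus independent of the entries in $(T\cup Z)\times T$. With probability at least $1-n^{-4}$,
\begin{equation}\label{eq:rows}
\Big|\sum_{j\in\Gamma_m}\Xi_{ij}\Big|\le\tau\qquad\text{for all }i\in T\cup Z\text{ and }m\in[K].
\end{equation}
We assume this as well.

\begin{lem}\label{lem:exact}
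Every optimizer in Step 3 has $G_i=1$ for $i\in\Gamma$ and $G_i=0$ for $i\in B$.
\end{lem}

\begin{proof}
Let $g=\mathbf 1_\Gamma$. The point $G_{ijk}=g_ig_jg_k$, $N^k_{ij}=g_ig_jg_k\Xi_{ij}$ is feasible. Indeed, (a) is clear, (b) follows from $\|\Xi\|\le\tau$ and \eqref{eq:rows}, and (c) is the Robinson property on $\Gamma$.

Now take an optimizer. Write the $k$-th slice as a Gram matrix, $G_{ijk}=\ip{v_i^k}{v_j^k}$. Then
\[
\|v_i^k\|^2=\ip{v_i^k}{v_k^k}=G_{ik},\qquad\|v_k^k-v_j^k\|^2=G_k-G_{jk}.
\]
Together with (a), this gives
\[
0\le G_{ik}\le G_i\le1,\qquad G_k-G_{jk}\le1-G_j,\qquad G_{ijk}\ge G_i+G_j+G_k-2.
\]
Let $\mu=\sum_{i\in B}G_i$. Since the optimal value is at least $|\Gamma|$,
\begin{equation}\label{eq:def}
\sum_{j\in\Gamma}(1-G_j)\le\mu.
\end{equation}
It suffices to show that $\mu=0$. Put $Q^k_{ij}=G_{ijk}\Xi_{ij}-N^k_{ij}$, which is symmetric in $i,j$. Constraint (c) reads
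\begin{equation}\label{eq:c}
G_{ijk}(F_{ik}-F_{ij})\le Q^k_{ij}-Q^j_{ik}.
\end{equation}

\emph{Two noise bounds.} For all $k\in W$, $m\in[K]$, $B'\subset B$ and $X,Y\subset W$,
\begin{equation}\label{eq:Q}
\Big|\sum_{i\in B',\,j\in\Gamma_m}Q^k_{ij}\Big|\le4\tau\mu,\qquad
\Big|\sum_{i\in X,\,j\in Y}Q^k_{ij}\Big|\le2\tau nG_k.
\end{equation}
To see this, note that (b) implies $|u^\top N^ku'|\le\tau(u^\top D^ku)^{1/2}(u'^\top D^ku')^{1/2}$. Also, for any vectors $(a_i)$ and $(b_j)$,
\[
\Big|\sum_{i,j}\Xi_{ij}\ip{a_i}{b_j}\Big|\le\tau\Big(\sum_i\|a_i\|^2\Big)^{1/2}\Big(\sum_j\|b_j\|^2\Big)^{1/2}.
\]
The second bound in \eqref{eq:Q} follows, since $G_{ik}\le G_k$.

For the first bound, write the sum of $N^k_{ij}$ over $j\in\Gamma_m$ as the sum over $W_m$ minus the sum over $W_m\cap B$. After summing over $i\in B'$, each is at most $\tau\mu$ in absolute value, by (b). Next,
\[
\sum_{i\in B',\,j\in\Gamma_m}G_{ijk}\Xi_{ij}=\sum_{i\in B'}G_{ik}\sum_{j\in\Gamma_m}\Xi_{ij}-\sum_{i\in B',\,j\in\Gamma_m}\Xi_{ij}\ip{v_i^k}{v_k^k-v_j^k}.
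\]
The first term is at most $\tau\mu$ in absolute value by \eqref{eq:rows}. So is the second, by \eqref{eq:def}.

\emph{Each item of $B$ violates many constraints.} We split $B$ into four groups $B'$, and attach two disjoint sets $Y,Y'\subset\Gamma$ to each.
\begin{enumerate}
\item $B'$ consists of the right-extreme items of $W_1,\dots,W_{K-3}$. Take $i\in B'$, $j\in Y=\Gamma_{K-2}$ and $k\in Y'=\Gamma_{K-1}$. Then $j<k<i$, with $x_i-x_k\le47\delta$ and $x_k-x_j\ge6\delta$.
\item $B'$ consists of the right-extreme items of $W_{K-2}$ and $W_{K-1}$. Take $i\in Y=\Gamma_{K-3}$, $j\in B'$ and $k\in Y'=W_K\cap J_K$. Then $i<k<j$, with $x_k-x_i\le74\delta$ and $x_j-x_k\ge12\delta$.
\end{enumerate}
The other two groups are the mirror images, for left-extreme items.

In every case the class of $j$ lies strictly between those of $i$ and $k$, so \eqref{eq:c} applies. In the true order, however, $k$ lies between $i$ and $j$, and the contrast condition gives $F_{ik}-F_{ij}\ge\gamma$. Sum \eqref{eq:c} over the triples of one group. In case 1, apply the first bound of \eqref{eq:Q} to both terms. In case 2, apply the first bound to $Q^k_{ij}$ and the second to $Q^j_{ik}$. In both cases,
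\[
\gamma\sum G_{ijk}\le8\tau n\mu.
\]
On the other hand, the inequality $G_{ijk}\ge G_i+G_j+G_k-2$ and \eqref{eq:def} give
\[
\sum G_{ijk}\ge|Y||Y'|\sum_{p\in B'}G_p-|B'|\,n\mu.
\]
By Lemma \ref{lem:gap}, $|Y||Y'|\ge\delta^2n^2/64$. Adding the four groups yields
\[
\gamma n^2\Big(\frac{\delta^2}{64}-9\varepsilon\Big)\mu\le32\tau n\mu.
\]
The bracket is at least $\delta^2/128$, and $\gamma n\delta^2/128>32\tau$ when $C_r$ is large. Hence $\mu=0$.
\end{proof}

\subsection{Step 4 is accurate}
By Lemma \ref{lem:exact}, $\widehat W_m=\Gamma_m\subset J_m$ for $1<m<K$. By \eqref{eq:rows}, the noise in each mean computed in Step 4 is at most $8\tau/(\delta n)<\gamma/2$.

Fix $k\in Z$. Let $m_0\in\{2,\dots,K-1\}$ be the smallest index with $z_{m_0}-7\delta\ge x_k$. If there is none, then $\hat x_k\le z_{K-1}\le x_k+7\delta$. Otherwise $z_{m_0}\le x_k+40\delta$. For $m>m_0$, $j\in\Gamma_{m_0}$ and $l\in\Gamma_m$, the contrast condition gives $F_{kj}-F_{kl}\ge\gamma$. So the maximizing index is at most $m_0$, and $\hat x_k\le x_k+40\delta$.

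The lower bound is symmetric, and $40\delta\le h$. This proves Proposition \ref{prop:sdp}. \qed

\section{Lower bounds}\label{app:lower}

Let $F=F^\alpha$ with Gaussian noise, and put $\Delta=\sigma\sqrt n/\alpha$. Exchanging two items at distance $k$ changes at most $2n$ independent entries, each by at most $\alpha k/n$. The Kullback--Leibler divergence between the two laws is thus at most $k^2/\Delta^2$.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $k=\lfloor\min(\Delta\sqrt{\log n}/4,\,n/8)\rfloor\ge1$. The transpositions $(p,p+k)$ with $p\le n/4$ are at mutual $L_{\max}$ distance at least $k/n$. Each has divergence at most $(\log n)/16$ from the identity. By Fano's inequality, for $n\ge C$, any estimator has $L_{\max}\ge k/(2n)$ with probability at least $1/2$ under one of them.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:K}]
Let $k=\lfloor\min(\Delta/2,\,n/100)\rfloor\ge1$. Choose at least $n/4$ disjoint transpositions $(p,p+k)$, and form $\pi$ by applying each independently with probability $1/2$. By Pinsker's inequality, changing one choice moves the law of $A$ by less than $1/2$ in total variation. Any estimator $\tilde\pi$ therefore has $\E|\tilde\pi_p-\pi_p|\ge k/4$ for each such $p$. Hence $\E\|\tilde\pi-\pi\|_1\ge nk/16$.

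Given $\hat\pi$, let $\tilde\pi$ be whichever of $\hat\pi$ and $\hat\pi^{\rm rev}$ is closer to the identity in $\ell_1$, and let $\pi'$ be the other. Since $\|\tilde\pi-\pi'\|_1=\lfloor n^2/2\rfloor$,
\[
\|\pi'-\pi\|_1\ge\tfrac12\lfloor n^2/2\rfloor-nk\ge n^2/8\ge\|\tilde\pi-\pi\|_1/8.
\]
So $nL_1\ge\|\tilde\pi-\pi\|_1/8$, and $\E L_K\ge\E L_1/2\ge k/256$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cex}]
Let $F_{pq}=1-|p-q|/n$ when $p$ and $q$ are in the same half of $[n]$, and $F_{pq}=0$ otherwise.

Let $0<q-p\le n/16$. If $p$ and $q$ are in the same half, at least $n/4$ terms of \eqref{eq:sep} equal $(q-p)/n$. If not, at least $n/4$ terms of the first sum are at least $1/2$. In both cases one of the two sums is at least $(q-p)/8$.

Now let $q-p>n/16$. In the same half, $\|F_p-F_q\|^2\ge(q-p)^3/(3n^2)>n/120^2$. Across the halves, $\|F_p-F_q\|^2\ge n/4$.

Finally, the identity and the permutation that reverses only the second half give the same mean matrix. Their $L_{\max}$ distance is $1/2-1/n>2/5$, and the claim follows.
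\end{proof}

\end{document}
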